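\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The symbols of composition operators on Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all smooth maps $\psi$ for which $f\mapsto f\circ\psi$ acts between two given Gelfand-Shilov spaces defined by weight functions. The problem was open even for the classical spaces $\Sigma_d(\R).$ Our characterization holds in any dimension, for spaces of Beurling and of Roumieu type, and the weights may be quasianalytic and need not be subadditive. It also describes the equicontinuous sets of composition operators, and hence the power bounded composition operators with arbitrary symbol. For the classical spaces it reduces to explicit bounds on the derivatives of $\psi,$ and we obtain all changes of variables that preserve $\Sigma_d(\R^N).$ The main tool is an inequality that limits the cancellation in Fa\`a di Bruno's formula. The same inequality gives the exact regularity of the resolvent for a quadratic polynomial with a single fixed point: it maps $\Sigma_d$ into $\Sigma_{d'}$ if and only if $d'>2d+2.$
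\end{abstract}

\section{Introduction}

Gelfand-Shilov spaces are obtained from the Schwartz class by prescribing how fast the functions decay and how fast their successive derivatives may grow. They go back to \cite{gs}, and the version $\cS_\omega$ defined by a weight function goes back to \cite{bjorck}. A smooth map $\psi$ is a {\it symbol} for a function space if the composition operator $C_\psi f=f\circ\psi$ maps the space into itself. Galbis and Jord\'a \cite{gj} found all the symbols for the Schwartz class, and their theorem underlies the later work on iterates and spectra of composition operators in that space \cite{ajk,fgj,advances}.

No such theorem has been available for Gelfand-Shilov spaces. Ariza, Fern\'andez and Galbis proved that a symbol for the classical space $\Sigma_d(\R),$ $d>1,$ has a bounded derivative and satisfies $|x|\leq C(1+|\psi(x)|)$ \cite[Section 3]{jmaa}. They also gave sufficient conditions for subadditive weights \cite[Proposition 4.1]{jmaa}, which in the case of $\Sigma_d(\R)$ require every derivative of $\psi$ to be bounded. Recently Ariza \cite{ariza} pointed out that a characterization is still missing. He showed that $\psi''(x)=O(|x|^{1-\frac1d+\varepsilon})$ is necessary for every $\varepsilon>0,$ and he constructed a symbol whose second derivative has order $|x|^{1-\frac1d}.$ The study of iterates in \cite{aa,iterates} is devoted to polynomial symbols.

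In this article we solve the characterization problem. In the case of $\Sigma_d(\R),$ $d>1,$ the answer is that $\psi$ is a symbol if and only if $|x|\leq C(1+|\psi(x)|)$ and for every $h>0$ there is $C>0$ such that
\begin{equation}\label{eq:intro}
|\psi^{(j)}(x)|\leq Ch^j j!^d+C^j j!\,(1+|x|)^{(1-\frac1d)(j-1)}\qquad \forall j\in\N,\ x\in\R.
\end{equation}
The general result is Theorem \ref{th:main}. It deals with arbitrary sets of maps between Euclidean spaces, with four independent weights, and with both the Beurling and the Roumieu case. Its only hypothesis is that the domain of the operators is not the zero space. It says that, apart from a lower bound on $|\psi|,$ one has to estimate exactly those terms of Fa\`a di Bruno's formula that involve derivatives of $\psi$ of a single order.

The difficulty lies in the necessity, because the terms of that formula may cancel. In \cite{ariza,jmaa} the formula is reduced to one term, containing $\psi'$ or $\psi'',$ by means of the surjectivity of the Borel map. We test the operator on exponentials instead, as is done in connection with the Beurling-Helson theorem \cite{bh}. Section \ref{sec:estimates} provides the two estimates that make this work. Proposition \ref{prop:reverse} recovers the derivatives of a function $u$ from those of $e^{iu}$ and $e^{-iu},$ and Proposition \ref{prop:flat} supplies a substitute for cut-off functions in every non-trivial space. The main theorem is proved in Section \ref{sec:symbols}. In Section \ref{sec:power} we make it explicit for all classical Gelfand-Shilov spaces and for powers of the logarithm, and we describe the power bounded and the invertible composition operators. Section \ref{sec:resolvent} concerns $\psi(x)=x^2+\frac14.$ By \cite[Theorem 4.6]{iterates}, its resolvent can map $\Sigma_d$ into $\Sigma_{d'}$ only if $d'\geq d+2,$ but no admissible $d'$ is given there. Theorem \ref{th:resolvent} determines all admissible pairs of weights, and it also answers a question of Albanese and Ariza \cite{aa} about this polynomial.
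\par\medskip
Let us fix the setting. We use the weights of Braun, Meise and Taylor \cite{bmt} without their integrability condition.

\begin{definition} A weight is a continuous non-decreasing function $\omega:[0,\infty[\to[0,\infty[$ such that
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\leq K(\omega(t)+1)$ for some $K\geq1$ and all $t\geq0,$
\item[$(\gamma)$] $\log t=o(\omega(t))$ as $t\to\infty,$
\item[$(\delta)$] $\varphi_\omega(t)=\omega(e^t)$ is convex.
\end{itemize}
It is non-quasianalytic if in addition $\int_1^\infty\omega(t)t^{-2}\,dt<\infty.$
\end{definition}

We always replace $\omega$ by $\max(0,\omega-\omega(1)),$ so that it vanishes on $[0,1].$ This does not change the spaces below. For a vector $x$ we write $\omega(x)=\omega(|x|)$ and $\br{x}=e+|x|.$ The same $K$ is used for all the weights under consideration. If $\varphi_\omega^\ast$ is the Young conjugate of $\varphi_\omega$ and $\lambda>0,$ we put
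$$
W_{\lambda\omega}(n)=\exp\left(\lambda\varphi_\omega^\ast\Big(\frac n\lambda\Big)\right)=\max_{t\geq1}\ t^ne^{-\lambda\omega(t)}.
$$
These numbers are at least $1,$ decrease with $\lambda,$ and have the following standard properties.
\begin{itemize}
\item[(W1)] $t^n\leq W_{\lambda\omega}(n)e^{\lambda\omega(t)}$ for all $t\geq0,$ with equality for some $t\geq1.$
\item[(W2)] $W_{\lambda\omega}$ is log-convex and $W_{\lambda\omega}(0)=1.$ Hence $W_{\lambda\omega}(n)^{1/n}$ is non-decreasing and $W_{\lambda\omega}(k)W_{\lambda\omega}(n)\leq W_{\lambda\omega}(k+n).$ Also $W_{\lambda\omega}(2n)=W_{\lambda\omega/2}(n)^2.$
\item[(W3)] For each $A\geq1$ there is $L\geq1$ with $\omega(At)\leq L(\omega(t)+1).$ Consequently $A^nW_{L\lambda\omega}(n)\leq e^{L\lambda}W_{\lambda\omega}(n)$ for all $\lambda$ and $n.$
\item[(W4)] $e^{\lambda\omega(t)}\leq t\sup_{n\in\N_0}t^n/W_{\lambda\omega}(n)$ for $t\geq1.$
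\end{itemize}
The last one follows from $\varphi_\omega^{\ast\ast}=\varphi_\omega$ by rounding a real exponent down.

We denote by $|D^nf(x)|$ the norm of the $n$th differential of a scalar or vector valued function, as an $n$-linear map on Euclidean space. By a theorem of Banach \cite{banach}, it equals the maximum of $|\partial_v^nf(x)|$ over the unit vectors $v.$

\begin{definition} Given weights $\omega,\eta$ and $f\in C^\infty(\R^N),$ let
$$
\|f\|_\lambda=\sup_{n\in\N_0}\ \sup_{x\in\R^N}\frac{|D^nf(x)|\,e^{\lambda\eta(x)}}{W_{\lambda\omega}(n)}.
$$
The Beurling space $\cS^{(\omega)}_{(\eta)}(\R^N)$ is defined by $\|f\|_\lambda<\infty$ for every $\lambda>0,$ and the Roumieu space $\cS^{\{\omega\}}_{\{\eta\}}(\R^N)$ by $\|f\|_\lambda<\infty$ for some $\lambda>0.$ We write $\cS^{[\omega]}_{[\eta]}(\R^N)$ for either of them.
\end{definition}

The first is a Fr\'echet space. The second is the inductive limit of the Banach spaces $\{\|f\|_\lambda<\infty\}.$ It is a (DFS)-space by (W3) and Ascoli's theorem, so each of its bounded sets is bounded for one of the norms. When the space $E$ has to be specified we write $\|f\|_{E,\lambda}.$

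The spaces considered in \cite{aa,jmaa,iterates} are $\cS_\omega(\R)=\cS^{(\omega)}_{(\omega)}(\R)$ with $\omega$ non-quasianalytic (see \cite[Section 1]{jmaa}). For $\omega(t)=t^{1/d}$ and $\eta(t)=t^{1/s},$ with $d,s>0,$ we get the classical spaces $\Sigma^d_s$ (Beurling) and $S^d_s$ (Roumieu). As usual, $\Sigma_d=\Sigma_d^d$ and $S_d=S^d_d.$

\section{Some estimates on derivatives}\label{sec:estimates}

For a smooth map $\psi$ we put
$$
a_j(x)=\frac{|D^j\psi(x)|}{j!},\qquad j\in\N.
$$
We use Fa\`a di Bruno's formula in the form
\begin{equation}\label{eq:faa}
\partial_v^n(f\circ\psi)(x)=\sum_{k=1}^n\frac{n!}{k!}\sum_{\substack{j_1+\dots+j_k=n\\ j_1,\dots,j_k\geq1}}D^kf(\psi(x))\left[\frac{\partial_v^{j_1}\psi(x)}{j_1!},\dots,\frac{\partial_v^{j_k}\psi(x)}{j_k!}\right].
\end{equation}
For $e^{iu}$ and $n=jk,$ the term with $j_1=\dots=j_k=j$ has modulus $\frac{n!}{k!}|u^{(j)}/j!|^k.$ Our first result bounds this single term by means of the complete sums.

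\begin{proposition}\label{prop:reverse}
Let $u$ be a smooth function near $0\in\R$ with $u(0)=0.$ Let $j,k\in\N,$ $n=jk,$ $M\geq1$ and $Z>0.$ If
$$
\left|(e^{\pm iu})^{(\ell)}(0)\right|\leq MZ^\ell\qquad\text{for }0\leq\ell\leq n
$$
and both signs, then
$$
\frac{n!}{k!}\left|\frac{u^{(j)}(0)}{j!}\right|^k\leq M^3\,(4e^4Z)^n.
$$
\end{proposition}
\begin{proof}
After a dilation of the variable we may assume $Z=n.$ Let $P_\pm$ be the Taylor polynomial of order $n$ of $e^{\pm iu}.$ On the closed complex unit disc we have $|P_\pm|\leq H:=Me^n.$ The polynomial $P_+P_--1$ has a zero of order at least $n+1$ at the origin, so Schwarz's lemma gives
$$
|P_+(z)P_-(z)-1|\leq2H^2|z|^{n+1}\leq\frac12\qquad\text{for }|z|\leq r:=\frac12H^{-2/n}.
$$
Thus $P_+$ has no zeros in $|z|\leq r.$ It has there a holomorphic logarithm $G,$ with $G(0)=0$ and $\operatorname{Re}G\leq\log H.$ Moreover $G(t)=iu(t)+O(t^{n+1})$ for real $t\to0.$ By Carath\'eodory's inequality for the Taylor coefficients of a function whose real part is bounded above, and since $\log H\leq nH^{1/n},$
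$$
\left|\frac{u^{(j)}(0)}{j!}\right|\leq2r^{-j}\log H\leq n\left(4H^{3/n}\right)^j.
$$
We raise this to the power $k$ and use $n^k/k!\leq e^n,$ $n!\leq n^n$ and $H^3=M^3e^{3n}.$
\end{proof}

In the rest of the section $E=\cS^{[\omega]}_{[\eta]}(\R^N).$ The next estimate is well known.

\begin{lemma}\label{lem:shift}
For all $\xi,y\in\R^N$ and $\mu>0,$ the function $f(z)=e^{i\xi\cdot z}g(z-y)$ satisfies
$$
\|f\|_\mu\leq e^{K\mu(\omega(\xi)+\eta(y)+2)}\|g\|_{K\mu}.
$$
\end{lemma}
\begin{proof}
Leibniz's rule, (W1) and (W2) give
$$
|D^nf(z)|\leq2^nW_{K\mu\omega}(n)\,e^{K\mu\omega(\xi)-K\mu\eta(z-y)}\|g\|_{K\mu}.
$$
Now use $2^nW_{K\mu\omega}(n)\leq e^{K\mu}W_{\mu\omega}(n)$ and $\eta(z)\leq K(\eta(z-y)+\eta(y)+1).$
\end{proof}

Exponentials do not belong to $E,$ and $E$ may contain no cut-off functions. We shall multiply the exponentials by functions that agree with $1$ to a high order at one point. It is essential that the constant $A$ below does not depend on $\mu.$

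We need the following case of Nazarov's uncertainty inequality \cite{nazarov}: there is an absolute constant $c_0\geq1$ such that
\begin{equation}\label{eq:nazarov}
\int_\R|g|^2\leq c_0e^{c_0RX}\left(\int_{|y|\geq R}|g|^2+\int_{|\xi|\geq X}|\widehat g|^2\right)
\end{equation}
for all $g\in L^2(\R)$ and $R,X>0.$ The repeated convolutions in the proof come from the usual construction of Ehrenpreis cut-off functions (see \cite[Sections 1.3 and 1.4]{hormander}).

\begin{proposition}\label{prop:flat}
Assume $E\neq\{0\}.$ There is $A\geq1$ with the following property. For every $\mu>0$ in the Beurling case, and for every small enough $\mu>0$ in the Roumieu case, there are $C>0$ and functions $g_n\in E,$ $n\in\N,$ such that
$$
g_n(y)=1+O(|y|^{n+1})\ \text{ as }y\to0,\qquad\|g_n\|_\mu\leq CA^n.
$$
\end{proposition}
\begin{proof}
First let $N=1.$ By Lemma \ref{lem:shift}, $E$ is invariant under multiplication by $e^{i\xi y},$ so it contains a function $g$ with $\int g=1.$ Fix any $\nu>0$ with $\|g\|_\nu<\infty.$ The constants $C$ may depend on $g$ and $\nu$ but not on $n.$ It suffices to construct $g_n$ for large $n.$

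Choose $R,X>1$ with $\nu\eta(R)=\nu\omega(X)=4c_0n.$ We have $|g(y)|\leq Ce^{-\nu\eta(y)}.$ Also $|\xi^\ell\widehat g(\xi)|\leq CW_{\nu\omega}(\ell)$ for all $\ell,$ so (W4) gives $|\widehat g(\xi)|\leq C|\xi|e^{-\nu\omega(\xi)}$ for $|\xi|\geq1.$ By $(\gamma),$
\begin{equation}\label{eq:tails}
\int_{|y|\geq R}\left(|g|+|g|^2\right)+\int_{|\xi|\geq X}|\widehat g|^2\leq Ce^{-2c_0n}.
\end{equation}
From (\ref{eq:nazarov}) we get $RX\geq2n-C.$ Hence $n/X\leq R$ for large $n.$

Let $\kappa$ be the $n$-fold convolution of the uniform probability density on $[-\frac1X,\frac1X].$ It is supported in $[-R,R],$ and for $0\leq\ell\leq n$ its $\ell$th derivative is a measure of total variation at most $X^\ell.$ Put
$$
\chi=\kappa*{\mathbf 1}_{[-2R,2R]}*g.
$$
By (\ref{eq:tails}), $|{\mathbf 1}_{[-2R,2R]}*g-1|\leq Ce^{-2n}$ on $[-R,R].$ Therefore
$$
|(\chi-1)^{(\ell)}(0)|\leq Ce^{-2n}X^\ell,\qquad0\leq\ell\leq n.
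$$
For large $n,$ the Taylor polynomial $P$ of order $n$ of $\chi$ at $0$ thus satisfies $|P(z)-1|\leq Ce^{-n}\leq\frac12$ on the complex disc $|z|\leq n/X.$ The map $w\mapsto\frac n{iX}\log(1+w)$ sends $|w|\leq\frac12$ into this disc. By Cauchy's inequalities,
$$
\frac1{P\left(\frac n{iX}\log(1+w)\right)}=\sum_{\ell=0}^\infty b_\ell w^\ell,\qquad|b_\ell|\leq2^{\ell+1}.
$$
We define
$$
g_n(y)=\chi(y)\sum_{\ell=0}^nb_\ell\left(e^{iXy/n}-1\right)^\ell.
$$
The sum equals $1/P(y)+O(y^{n+1}),$ so $g_n(y)=1+O(y^{n+1}).$

The sum is also a trigonometric polynomial with frequencies in $[0,X],$ and the moduli of its coefficients add up to at most $4^{n+1}.$ The non-negative function $\kappa*{\mathbf 1}_{[-2R,2R]}$ has integral $4R$ and support in $[-3R,3R].$ Hence $g_n$ is the integral of the functions $z\mapsto e^{i\xi z}g(z-y),$ where $|\xi|\leq X$ and $|y|\leq3R,$ against a measure of total variation at most $4^{n+2}R.$ Lemma \ref{lem:shift} shows that $g_n\in E$ and
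$$
\|g_n\|_{\nu/K}\leq C4^nR\,e^{\nu\omega(X)+\nu\eta(3R)}\leq C\left(4e^{4c_0(K^2+2)}\right)^n.
$$
Here we used $R\leq Ce^{\nu\eta(R)}$ and $\eta(3R)\leq K^2\eta(R)+C.$ This proves the result for $N=1.$

Let now $N>1.$ The corresponding space on $\R$ is non-trivial, as we see by restricting a translate of a non-zero function to a coordinate axis. Take the functions $g_n$ just constructed and put $G_n(y)=g_n(y_1)\cdots g_n(y_N).$ By (W2),
$$
|D^\ell G_n(y)|\leq N^\ell W_{\mu\omega}(\ell)\,e^{-\mu\eta(|y|/N)}\|g_n\|_\mu^N.
$$
By (W3), $\|G_n\|_{\mu/L}\leq e^{2\mu}\|g_n\|_\mu^N$ for some $L$ independent of $\mu,$ and the conclusion follows.
\end{proof}

\section{Continuous composition operators}\label{sec:symbols}

In this section $\omega,\eta,\sigma,\tau$ are arbitrary weights and
$$
E=\cS^{[\omega]}_{[\eta]}(\R^N),\qquad F=\cS^{[\sigma]}_{[\tau]}(\R^{N'})
$$
are both of Beurling type or both of Roumieu type. We say that a statement holds {\it for the relevant pairs} $(\lambda,\mu)$ if
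\begin{itemize}
\item in the Beurling case, for every $\lambda>0$ it holds for some $\mu>0;$
\item in the Roumieu case, for every $\mu>0$ it holds for some $\lambda>0.$
\end{itemize}

\begin{theorem}\label{th:main}
Assume $E\neq\{0\}$ and let $\Psi$ be a set of smooth maps $\psi:\R^{N'}\to\R^N.$ The following are equivalent:
\begin{enumerate}
\item $\{f\circ\psi:\ \psi\in\Psi\}$ is a bounded subset of $F$ for every $f\in E.$
\item $\{C_\psi:\ \psi\in\Psi\}$ is an equicontinuous subset of ${\mathcal L}(E,F).$
\item The two conditions below hold, with constants independent of $\psi\in\Psi$ and $x\in\R^{N'}.$
\begin{itemize}
\item[(a)] There is $C_0>0$ such that $\tau(x)\leq C_0\left(1+\eta(\psi(x))\right).$
\item[(b)] For the relevant pairs $(\lambda,\mu)$ there is $C\geq1$ such that
\begin{equation}\label{eq:criterion}
\frac{(jk)!}{k!}\left(\frac{|D^j\psi(x)|}{j!}\right)^k\leq C\,\frac{W_{\lambda\sigma}(jk)}{W_{\mu\omega}(k)}\,e^{\mu\eta(\psi(x))}\qquad\forall j,k\in\N.
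\end{equation}
\end{itemize}
\end{enumerate}
In particular, a smooth map $\psi$ satisfies $C_\psi(E)\subset F$ if and only if it satisfies (a) and (b).
\end{theorem}
\begin{proof}
We consider one more statement: for the relevant pairs $(\lambda,\mu)$ there is $C>0$ such that
\begin{equation}\label{eq:norms}
\|f\circ\psi\|_{F,\lambda}\leq C\|f\|_{E,\mu}\qquad\forall f\in E,\ \psi\in\Psi.
\end{equation}
It implies $(2),$ and $(2)$ implies $(1).$ Conversely, assume $(1).$ In the Beurling case, for fixed $\lambda,$ the sets $\{f:\ \sup_\psi\|f\circ\psi\|_{F,\lambda}\leq\ell\},$ $\ell\in\N,$ cover $E.$ In the Roumieu case, for fixed $\mu,$ the sets $\{f:\ \sup_\psi\|f\circ\psi\|_{F,1/\ell}\leq\ell\}$ cover the Banach space $\{\|f\|_{E,\mu}<\infty\}.$ They are absolutely convex, and they are closed by (\ref{eq:faa}). So Baire's theorem gives (\ref{eq:norms}).

It remains to prove that (\ref{eq:norms}) and $(3)$ are equivalent. Note that (\ref{eq:criterion}) is preserved when $\mu$ is increased.
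\par\medskip
$(\ref{eq:norms})\Rightarrow(3).$ Let $(\lambda,\mu)$ satisfy (\ref{eq:norms}), with $\mu$ small in the Roumieu case. By Proposition \ref{prop:flat} we have functions $g_n$ with $\|g_n\|_{E,K\mu}\leq CA^n.$ Fix $\psi\in\Psi$ and $x,$ and put $y=\psi(x).$ Applying (\ref{eq:norms}) and Lemma \ref{lem:shift} to $g_1(\cdot-y)$ we get $e^{\lambda\tau(x)}\leq Ce^{K\mu\eta(y)},$ which is (a).

Now let $j,k\in\N,$ $n=jk$ and $t\geq1.$ Choose a unit vector $v\in\R^{N'}$ and $\xi\in\R^N$ with $|\xi|=t$ such that $\xi\cdot\partial_v^j\psi(x)=t|D^j\psi(x)|.$ We consider
$$
u(s)=\xi\cdot\left(\psi(x+sv)-y\right),\qquad f_\pm(z)=e^{\pm i\xi\cdot(z-y)}g_n(z-y).
$$
Then $f_\pm(\psi(x+sv))=e^{\pm iu(s)}+O(s^{n+1}).$ By (\ref{eq:norms}), Lemma \ref{lem:shift} and (W2), for $0\leq\ell\leq n$ we have
$$
\left|(e^{\pm iu})^{(\ell)}(0)\right|\leq C\|f_\pm\|_{E,\mu}W_{\lambda\sigma}(\ell)\leq MZ^\ell,
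$$
where
$$
M=CA^ne^{K\mu(\omega(t)+\eta(y))},\qquad Z=W_{\lambda\sigma}(n)^{1/n}.
$$
Proposition \ref{prop:reverse} yields
$$
\frac{n!}{k!}\,a_j(x)^k\,t^ke^{-3K\mu\omega(t)}\leq C\left(4e^4A^3\right)^nW_{\lambda\sigma}(n)\,e^{3K\mu\eta(y)}.
$$
We take the maximum over $t\geq1$ and apply (W3) to $\sigma.$ The result is (\ref{eq:criterion}) for the pair $(\lambda/L,3K\mu),$ where $L$ depends only on $A$ and $\sigma.$ Since $K$ and $L$ do not depend on $(\lambda,\mu),$ this proves (b) in both cases.
\par\medskip
$(3)\Rightarrow(\ref{eq:norms}).$ Let $(\lambda,\mu)$ and $C$ satisfy (\ref{eq:criterion}). Fix $\psi,$ $x$ and $n\in\N,$ and put $y=\psi(x).$ For $t\geq1$ let
$$
B(t)=Ce^{\mu(\omega(t)+\eta(y))}\geq1,\qquad Z(t)=e\left(B(t)\,W_{\lambda\sigma/2}(n)\right)^{1/n}.
$$
Given $1\leq j\leq n$ we take $\ell=\lceil n/j\rceil,$ so that $\ell\leq n\leq j\ell\leq2n.$ From (\ref{eq:criterion}), (W1) and (W2),
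$$
\left(ta_j(x)\right)^\ell\leq\frac{\ell!}{(j\ell)!}B(t)W_{\lambda\sigma}(j\ell)\leq n^\ell\left(\frac en\right)^{j\ell}B(t)^{\frac{j\ell}n}\,W_{\lambda\sigma}(2n)^{\frac{j\ell}{2n}}.
$$
That is, $ta_j(x)\leq n(Z(t)/n)^j.$ Hence $r=n/(2Z(t))$ satisfies $\sum_{j=1}^na_j(x)r^j\leq n/t.$ The $k$th summand of the outer sum in (\ref{eq:faa}) is therefore bounded by
$$
\frac{n!}{k!}\,|D^kf(y)|\,r^{-n}\Big(\sum_{j=1}^na_j(x)r^j\Big)^k\leq\frac{n^k}{k!}\,|D^kf(y)|\,t^{-k}\,(2e)^nB(t)\,W_{\lambda\sigma/2}(n).
$$
This holds for every $t\geq1.$ We choose $t,$ depending on $k,$ such that $W_{\mu\omega}(k)=t^ke^{-\mu\omega(t)}.$ Since $|D^kf(y)|\leq\|f\|_{E,2\mu}W_{\mu\omega}(k)e^{-2\mu\eta(y)},$ we obtain
$$
|D^kf(y)|\,t^{-k}B(t)\leq Ce^{-\mu\eta(y)}\|f\|_{E,2\mu}.
$$
Summing over $k,$
$$
|D^n(f\circ\psi)(x)|\leq C(2e^2)^n\,W_{\lambda\sigma/2}(n)\,e^{-\mu\eta(y)}\|f\|_{E,2\mu},
$$
and this is also true for $n=0.$ By (a), $e^{-\mu\eta(y)}\leq e^\mu e^{-\mu\tau(x)/C_0}.$ If $L$ is given by (W3) for $\sigma$ and $A=2e^2,$ we conclude that (\ref{eq:norms}) holds for the pair
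$$
\left(\min\Big\{\frac\lambda{2L},\frac\mu{C_0}\Big\},\ 2\mu\right).
$$
In the Roumieu case $\mu$ is arbitrary. In the Beurling case both $\lambda$ and $\mu$ can be taken as large as we wish. The theorem follows.
\end{proof}

\section{Classical spaces and power bounded operators}\label{sec:power}

For the usual weights one can optimize over $k$ in (\ref{eq:criterion}). We start with the classical spaces, for all values of the indices.

\begin{theorem}\label{th:classical}
Let $d,s,d',s'>0.$ Let $E=\Sigma^d_s(\R^N)$ and $F=\Sigma^{d'}_{s'}(\R^{N'})$ (respectively $E=S^d_s(\R^N)$ and $F=S^{d'}_{s'}(\R^{N'})$), and assume $E\neq\{0\}.$ Given a non-empty set $\Psi$ of smooth maps $\psi:\R^{N'}\to\R^N,$ we write
$$
\varrho=\br{\psi(x)}^{1/s},\qquad\theta_j=(d'-1)j-(d-1).
$$
Then $\{C_\psi:\ \psi\in\Psi\}$ is an equicontinuous subset of ${\mathcal L}(E,F)$ if and only if $d'\geq d$ and, uniformly in $\psi\in\Psi,$ $x\in\R^{N'}$ and $j\in\N,$ we have $\br{x}^{1/s'}\leq C_0\varrho$ together with the appropriate one of the following conditions.
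\begin{itemize}
\item[(i)] Case $d'>1.$ For every (respectively some) $h>0$ there is $C>0$ with
$$
|D^j\psi(x)|\leq Ch^jj!^{d'}+C^jj!\,\varrho^{\theta_j}.
$$
\item[(ii)] Case $d'=1.$ For every (respectively some) $h>0$ there is $C>0$ with
$$
|D^j\psi(x)|\leq Ch^jj!\,\varrho^{1-d}.
$$
\item[(iii)] Case $d'<1.$ Each $\psi$ is a polynomial of degree at most $\frac{1-d}{1-d'},$ and $|D^j\psi(x)|\leq C\varrho^{\theta_j}.$
\end{itemize}
\end{theorem}
\begin{proof}
The inequality $\br{x}^{1/s'}\leq C_0\varrho$ is condition (a) of Theorem \ref{th:main}. For $\omega(t)=t^{1/d},$ the quotient of $W_{\mu\omega}(n)$ by $(\frac{dn}{e\mu})^{dn}$ lies between two positive constants independent of $n.$ We use this and $(n/e)^n\leq n!\leq n^n,$ and take $k$th roots in (\ref{eq:criterion}). Up to a factor between $c^{-j}$ and $c^j,$ with $c$ depending only on $d$ and $d',$ that inequality becomes
$$
a_j(x)\leq C^{1/k}\mu^d\lambda^{-d'j}\,j^{(d'-1)j}\,k^{\theta_j}\,e^{\mu\eta(\psi(x))/k}.
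$$
A constant factor on the right can be absorbed by increasing $\mu$ in the Beurling case and by decreasing $\lambda$ in the Roumieu case. Also, $\varrho$ is comparable to $1+\eta(\psi(x)).$ So (b) is equivalent to
\begin{equation}\label{eq:gevrey}
a_j(x)\leq Ch^j\,j^{(d'-1)j}\,k^{\theta_j}\,e^{\mu\varrho/k}\qquad\forall j,k\in\N,
\end{equation}
with the quantifiers $\forall h\,\exists\mu,C$ in the Beurling case and $\forall\mu\,\exists h,C$ in the Roumieu case.

If $\theta_j<0$ we let $k\to\infty$ and get $D^j\psi=0.$ Since $\theta_1=d'-d$ and (a) excludes constant maps, $d'\geq d$ is necessary. We assume it from now on. We shall use the elementary inequality
\begin{equation}\label{eq:elementary}
\varrho^\theta\leq\left(\theta k/\mu\right)^\theta e^{\mu\varrho/k},\qquad\theta\geq0,
\end{equation}
with the convention $0^0=1.$

(i) Here $0\leq\theta_j\leq d'j.$ Assume (\ref{eq:gevrey}) and take $k=\lceil\mu\varrho/j\rceil,$ so that $e^{\mu\varrho/k}\leq e^j.$ Either $k=1$ or $k\leq2\mu\varrho/j.$ Hence
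$$
a_j(x)\leq C(eh)^jj^{(d'-1)j}+C(eh)^jj^{d-1}(2\mu\varrho)^{\theta_j},
$$
which gives (i). Conversely, assume (i) and divide it by $j!.$ The first term is bounded as in (\ref{eq:gevrey}) because $k^{\theta_j}\geq1.$ For the second, (\ref{eq:elementary}) gives
$$
C^j\varrho^{\theta_j}\leq\mu^{d-1}\left(cC\mu^{1-d'}\right)^jj^{(d'-1)j}\,k^{\theta_j}\,e^{\mu\varrho/k}
$$
for all $\mu>0,$ with $c$ depending only on $d$ and $d'.$ This settles the Roumieu case. In the Beurling case we take $\mu$ so large that $cC\mu^{1-d'}\leq h.$

(ii) and (iii). In the first case $\theta_j=1-d$ for all $j.$ In the second, $\theta_j\geq0$ exactly for the finitely many $j\leq\frac{1-d}{1-d'},$ and the remaining derivatives must vanish. In both cases the choice $k=\lceil\varrho\rceil$ in (\ref{eq:gevrey}) proves necessity, and (\ref{eq:elementary}) proves sufficiency.
\end{proof}

We write $\psi_m$ for the $m$th iterate of $\psi:\R^N\to\R^N.$ The operator $C_\psi$ is {\it power bounded} if $\{C_{\psi_m}:\ m\in\N\}$ is equicontinuous. Thus Theorem \ref{th:main}, with $\Psi=\{\psi_m:\ m\in\N\},$ characterizes power boundedness on every non-trivial space $\cS^{[\omega]}_{[\eta]}(\R^N).$ For $\Sigma_d$ the results read as follows.

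\begin{corollary}\label{cor:sigma}
Let $d>1$ and let $\psi:\R^N\to\R^N$ be smooth.
\begin{enumerate}
\item $\psi$ is a symbol for $\Sigma_d(\R^N)$ if and only if $\br x\leq C_0\br{\psi(x)}$ and for every $h>0$ there is $C>0$ such that, for all $x$ and all $j\in\N,$
$$
|D^j\psi(x)|\leq Ch^jj!^d+C^jj!\,\br x^{(1-\frac1d)(j-1)}.
$$
\item $C_\psi$ is power bounded on $\Sigma_d(\R^N)$ if and only if $\br x\leq C_0\br{\psi_m(x)}$ for all $m$ and for every $h>0$ there is $C>0$ such that, for all $x$ and all $j,m\in\N,$
$$
|D^j\psi_m(x)|\leq Ch^jj!^d+C^jj!\,\br{\psi_m(x)}^{(1-\frac1d)(j-1)}.
$$
\end{enumerate}
The same holds for $S_d(\R^N)$ with ``some $h$'' in place of ``every $h$''. For $1<d<d',$ each of the two properties passes from $\Sigma_d$ to $S_d$ and from $S_d$ to $\Sigma_{d'}.$
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:classical}(i). In (1), the estimate for $j=1$ says that $D\psi$ is bounded, so $\br{\psi(x)}$ and $\br x$ are comparable. The last assertion is read off from the conditions.
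\end{proof}

This proves (\ref{eq:intro}). In particular, every symbol for $\Sigma_d(\R)$ satisfies $\psi^{(j)}(x)=O(|x|^{(1-\frac1d)(j-1)})$ as $|x|\to\infty.$ For $j=2$ this removes the $\varepsilon$ from \cite[Theorem 2.2]{ariza}, and the example in \cite[Section 3]{ariza} attains these exponents for all $j.$ Theorem \ref{th:classical}(iii) shows that for $d<1$ the only symbols for a non-trivial space $\Sigma_d$ or $S_d$ are the invertible affine maps.

As an illustration of (2), let $\psi(x)=\sqrt{x^2+1}.$ Then $\psi_m'(z)=z/\sqrt{z^2+m}$ is bounded by $1$ on the strip $|\operatorname{Im}z|\leq\frac12.$ Hence $|\psi_m^{(j)}|\leq2^jj!$ on $\R,$ and $C_\psi$ is power bounded on $\Sigma_d(\R)$ for every $d>1.$

\begin{corollary}\label{cor:log}
Let $\omega(t)=(\log^+t)^p,$ with $p>1$ and $\frac1p+\frac1q=1.$ A smooth function $\psi$ is a symbol for $\cS_\omega(\R)$ if and only if $\br x\leq\br{\psi(x)}^{C_0}$ and for every $h>0$ there is $C>0$ such that
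$$
|\psi^{(j)}(x)|\leq e^{hj^q}\br{\psi(x)}^{Cj}\qquad\forall j\in\N,\ x\in\R.
$$
The operator $C_\psi$ is power bounded if and only if all iterates $\psi_m$ satisfy these conditions with the same constants.
\end{corollary}
\begin{proof}
The first condition is (a). We have $W_{\lambda\omega}(n)=\exp(h_\lambda n^q),$ where $h_\lambda\to0$ as $\lambda\to\infty.$ Put $b=\log\br{\psi(x)}\geq1.$ From (\ref{eq:criterion}),
$$
\log a_j(x)\leq\frac{Cb^p+h_\lambda(jk)^q}k.
$$
Take $k=\lceil b^{p-1}/j\rceil.$ Then $b^p/k\leq jb,$ and either $k=1$ or $(jk)^q/k\leq2^{q-1}jb.$ Thus $\log a_j(x)\leq h_\lambda j^q+C'jb.$ Since $\log j!=o(j^q),$ the stated estimate follows.

Conversely, that estimate bounds the logarithm of the left hand side of (\ref{eq:criterion}), with $n=jk,$ by $n\log n+hn^q+Cnb.$ By Young's inequality this is at most $3hn^q+C'b^p.$ Given $\lambda,$ we take $h=h_\lambda/4$ and then $\mu$ large, in particular with $h_\mu\leq h,$ to obtain (\ref{eq:criterion}).
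\end{proof}

We can now describe the changes of variables that preserve $\Sigma_d$ and $S_d.$ In other words, we decide when $0$ belongs to the spectrum of $C_\psi.$

\begin{theorem}\label{th:invertible}
Let $d>1$ and let $\psi$ be a symbol for $E=\Sigma_d(\R^N)$ or $E=S_d(\R^N).$ Then $C_\psi$ is an isomorphism of $E$ if and only if $\inf_x|\det D\psi(x)|>0.$
\end{theorem}
\begin{proof}
By Corollary \ref{cor:sigma}, $D\psi$ is bounded and $\br{\psi(x)}$ is comparable to $\br x.$ In particular $\psi$ is proper, so it is a diffeomorphism of $\R^N$ as soon as $\det D\psi$ has no zeros.

Assume that $C_\psi$ is an isomorphism. If $\partial_v\psi(x)=0$ for some $v\neq0,$ every function $g$ in its range would satisfy $\partial_vg(x)=0,$ which is impossible. Hence $\psi$ is a diffeomorphism and $C_\psi^{-1}=C_{\psi^{-1}}.$ So $\psi^{-1}$ is a symbol and its differential is bounded.

Conversely, assume $\inf_x|\det D\psi(x)|>0.$ Then $|D\psi(x)^{-1}|\leq B$ for some $B.$ Let $h$ be as in Corollary \ref{cor:sigma}(1). Taking $(j-1)$th roots there, we find $C$ such that, for all $x$ and $n,$
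$$
a_j(x)\leq\Lambda^{j-1}\quad(2\leq j\leq n),\qquad\text{where }\ \Lambda=2hn^{d-1}+C\br x^{1-\frac1d}.
$$
Put $b_j=|D^j(\psi^{-1})(\psi(x))|/j!.$ Then $b_1\leq B,$ and (\ref{eq:faa}) applied to $\psi\circ\psi^{-1}$ gives
$$
b_j\leq B\sum_{k=2}^j\Lambda^{k-1}\sum_{j_1+\dots+j_k=j}b_{j_1}\cdots b_{j_k},\qquad2\leq j\leq n.
$$
By induction $b_j\leq w_j\Lambda^{j-1},$ where $w=\sum_{j\geq1}w_jz^j$ is the holomorphic solution near $0$ of $w=Bz+Bw^2/(1-w).$ We have $w_j\leq c^j$ with $c$ depending only on $B.$ Therefore
$$
b_n\leq c^n\left(4hn^{d-1}\right)^{n-1}+c^n\left(2C\br x^{1-\frac1d}\right)^{n-1}.
$$
So $\psi^{-1}$ satisfies the conditions of Corollary \ref{cor:sigma}(1), with $4ce^{d-1}h$ in place of $h.$ It is thus a symbol.
\end{proof}

\section{Resolvent and Neumann series}\label{sec:resolvent}

A quadratic polynomial with exactly one real fixed point is conjugate to $\psi(x)=x^2+\frac14$ by an affine map. For $|z|>1,$ the inverse of $z-C_\psi$ in the Schwartz class is
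$$
R_zf=\sum_{m=0}^\infty\frac{f\circ\psi_m}{z^{m+1}}
$$
(see \cite[Section 3]{advances}). We determine how much regularity $R_z$ loses. It is convenient to move the fixed point to the origin by a translation, which turns $\psi$ into
$$
\phi(x)=x+x^2.
$$
The next two lemmas show that the largest size of the derivative of an iterate is $m^2y\log y,$ where $y$ is the value of the iterate. The factor $m^2$ arises near the fixed point, and the factor $y\log y$ on the way to infinity.

\begin{lemma}\label{lem:upper}
There is $c_1\geq1$ such that, for all $m,j\in\N,$ $x\in\R$ and $y=\phi_m(x),$ we have $|x|\leq\br y$ and
$$
|\phi_m^{(j)}(x)|\leq j!\,\Lambda^j,\qquad\text{where }\ \Lambda=c_1m^2\br y\log\br y.
$$
\end{lemma}
\begin{proof}
We have $\phi(-1-x)=\phi(x)$ and $\phi(x)\geq x.$ This gives $|x|\leq1+|y|$ and allows us to assume $x\geq-\frac12.$ Put $x_i=\phi_i(x)\geq-\frac12$ and $D_i=\prod_{\ell<i}\max(1,1+2x_\ell).$ We claim that, for a suitable $c_1,$
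\begin{equation}\label{eq:sumD}
e\sum_{i=0}^mD_i\leq\Lambda.
\end{equation}
If $x\leq0$ then $D_i=1$ for all $i$ and this is clear. Let $x>0.$ From $1+2s\leq(\phi(s)/s)^2$ we get $D_i\leq(x_i/x)^2.$ From
\begin{equation}\label{eq:reciprocal}
\frac1s-\frac1{\phi(s)}=\frac1{1+s}
\end{equation}
we get $\frac1x-\frac1{x_i}\leq i,$ that is, $x_i/x\leq1+ix_i.$ Since $x_i^2=x_{i+1}-x_i,$
$$
\sum_{i<m}D_i\leq\frac{y-x}{x^2}=\left(\frac1x-\frac1y\right)\frac yx\leq m(1+my).
$$
If $y\leq6$ then $D_m\leq49m^2.$ Otherwise let $\ell$ be the first index with $x_\ell\geq2.$ Either $\ell=0$ or $x_\ell<6,$ so $D_\ell\leq49m^2.$ Using $1+2s\leq2\phi(s)/s$ and $y\geq2^{2^{m-\ell}}$ we obtain $D_m\leq2^{m-\ell}yD_\ell\leq49m^2y\log_2y.$ This proves (\ref{eq:sumD}).

Now let $\delta_0\in{\mathbb C}$ satisfy $|\delta_0|\leq1/\Lambda$ and put $\delta_i=\phi_i(x+\delta_0)-x_i.$ Then $\delta_{i+1}=\delta_i(1+2x_i+\delta_i),$ so
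$$
|\delta_i|\leq|\delta_0|D_i\exp\Big(\sum_{\ell<i}|\delta_\ell|\Big).
$$
By induction and (\ref{eq:sumD}), $|\delta_i|\leq eD_i/\Lambda\leq1$ for $i\leq m.$ The conclusion follows from Cauchy's inequalities.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $c_2>0$ with the following property. For all $m\in\N$ and $y\geq2$ there are $x>0$ and $n\in\N$ such that
$$
\phi_n(x)=y,\qquad n\leq m+2\log y,\qquad\phi_n'(x)\geq c_2m^2y\log y.
$$
\end{lemma}
\begin{proof}
Define $y_0=y$ and $y_{i+1}>0$ by $\phi(y_{i+1})=y_i.$ This sequence decreases to $0.$ Let $\ell$ be the last index with $y_\ell\geq2,$ so that $y_\ell<6.$ We take $n=\ell+m$ and $x=y_n.$

Since $\phi(s)\geq s^2$ and $1+\phi(s)\leq(1+s)^2$ for $s>0,$ we have $y_{\ell-i}\geq2^{2^i}$ for $0\leq i\leq\ell,$ and $y\leq7^{2^\ell}.$ In particular $\ell\leq2\log y$ and $2^\ell\geq\log y/\log7.$ Hence, for an absolute constant $c>0,$
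$$
\phi_\ell'(y_\ell)=2^\ell\,\frac y{y_\ell}\prod_{i=1}^\ell\left(1-\frac1{2+2y_i}\right)\geq c\,y\log y.
$$
For $i>\ell$ we have $y_i<2,$ and $\sum_{i>\ell}y_i^2\leq y_\ell<6.$ Also $1/y_n\geq m/3$ by (\ref{eq:reciprocal}). Therefore, for another absolute constant $c'>0,$
$$
\phi_m'(y_n)=\left(\frac{y_\ell}{y_n}\right)^2\prod_{i=\ell+1}^n\left(1-\frac{y_i^2}{(1+y_i)^2}\right)\geq c'm^2.
$$
The chain rule completes the proof.
\end{proof}

Following \cite{aa}, the sequence $(C_{\psi_m})_m$ is called {\it m-topologizable} from $E=\cS_\omega(\R)$ to $F=\cS_\sigma(\R)$ if for every $\lambda$ there are $\mu$ and $B\geq1$ such that $\|f\circ\psi_m\|_{F,\lambda}\leq B^m\|f\|_{E,\mu}$ for all $m\in\N$ and $f\in E.$ In the proof below, the idea of isolating one term of the Neumann series along a backward orbit is taken from \cite{iterates,advances}.

\begin{theorem}\label{th:resolvent}
Let $\psi(x)=x^2+\frac14,$ let $\omega$ be a non-quasianalytic weight and let $\sigma$ be a weight. The following are equivalent:
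\begin{enumerate}
\item $R_z\left(\cS_\omega(\R)\right)\subset\cS_\sigma(\R)$ for some $|z|>1.$
\item For all $|z|>1$ and $f\in\cS_\omega(\R)$ the series $R_zf$ converges absolutely in $\cS_\sigma(\R),$ and $R_z\in{\mathcal L}(\cS_\omega(\R),\cS_\sigma(\R)).$
\item For every $\varepsilon>0$ there is $C>0$ such that
\begin{equation}\label{eq:weights}
\sigma\left(m^2t^2\log t\right)\leq\varepsilon m+C\omega(t)+C\qquad\forall m\in\N,\ t\geq e.
\end{equation}
\end{enumerate}
Moreover, $(C_{\psi_m})_m$ is m-topologizable from $\cS_\omega(\R)$ to $\cS_\sigma(\R)$ if and only if (\ref{eq:weights}) holds for some $\varepsilon$ and $C.$
\end{theorem}
\begin{proof}
The spaces $E=\cS_\omega(\R)$ and $F=\cS_\sigma(\R)$ are translation invariant, so we may work with $\phi.$ The implication $(2)\Rightarrow(1)$ is trivial.
\par\medskip
$(1)\Rightarrow(3).$ Fix $\lambda>0.$ By the closed graph theorem, $\|R_zf\|_{F,\lambda}\leq C\|f\|_{E,\mu}$ for some $\mu.$ Since $\omega$ is non-quasianalytic, there is $\chi\in E$ supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$ (see \cite{bmt}). Given $m$ and $t\geq e,$ take $x$ and $n$ as in Lemma \ref{lem:lower} with $y=t,$ and put
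$$
f_\pm(s)=e^{\pm it(s-t)}\chi(s-t).
$$
The orbits of positive points are increasing, and $\phi_{n-1}(x)\leq t-1,$ $\phi_{n+1}(x)\geq t+1.$ So in a neighbourhood of $x$ only one term of the series is non-zero, and
$$
R_zf_\pm=z^{-n-1}e^{\pm it(\phi_n-t)}.
$$
We apply Proposition \ref{prop:reverse} to $u(s)=t(\phi_n(x+s)-t),$ with $j=1$ and any $k\in\N.$ By Lemma \ref{lem:shift} and (W2) we can take $M=C|z|^ne^{2K\mu\omega(t)}$ and $Z=W_{\lambda\sigma}(k)^{1/k}.$ Thus $T=t\phi_n'(x)/(4e^4)$ satisfies $T^k\leq M^3W_{\lambda\sigma}(k)$ for all $k\in\N_0.$ From (W4), $(\gamma)$ and $n\leq m+2\log t$ we deduce
$$
\frac\lambda2\,\sigma(T)\leq3\log M+C\leq3m\log|z|+C\omega(t)+C.
$$
By Lemma \ref{lem:lower} and (W3), $\sigma(m^2t^2\log t)\leq L\sigma(T)+L$ with $L$ depending only on $\sigma.$ This gives (\ref{eq:weights}) with $\varepsilon=6L\lambda^{-1}\log|z|,$ and $\lambda$ is arbitrary.

If the sequence of iterates is m-topologizable, we apply the same argument to $f_\pm\circ\phi_n,$ with $\lambda=1$ and with $B$ in place of $|z|.$ It gives (\ref{eq:weights}) for some $\varepsilon.$
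\par\medskip
$(3)\Rightarrow(2).$ Assume (\ref{eq:weights}) for a given $\varepsilon.$ Then $\sigma=O(\omega),$ so $E$ is continuously included in $F.$ Since $\omega(t)=o(t),$ we have $\ell!\leq C_\mu W_{\mu\omega}(\ell)$ for all $\ell.$ With (W2) this gives $\frac{n!}{k!}W_{\mu\omega}(k)\leq C_\mu2^nW_{\mu\omega}(n)$ for $k\leq n.$

Let $m\in\N$ and $y=\phi_m(x).$ Formula (\ref{eq:faa}) has $2^{n-1}$ terms, so Lemma \ref{lem:upper} yields
$$
|(f\circ\phi_m)^{(n)}(x)|\leq C_\mu(4\Lambda)^nW_{\mu\omega}(n)\,e^{-\mu\omega(y)}\|f\|_{E,\mu},\qquad n\in\N_0.
$$
Choose $t\geq1$ with $W_{\mu\omega}(n)=t^ne^{-\mu\omega(t)}.$ By (W1), for any $\lambda>0,$
$$
\frac{|(f\circ\phi_m)^{(n)}(x)|\,e^{\lambda\sigma(x)}}{W_{\lambda\sigma}(n)}\leq C_\mu\,e^{\lambda\sigma(4\Lambda t)+\lambda\sigma(x)-\mu\omega(t)-\mu\omega(y)}\|f\|_{E,\mu}.
$$
Put $T=\max(t,\br y).$ Both $4\Lambda t$ and $|x|$ are at most $4c_1m^2T^2\log T.$ By (W3) and (\ref{eq:weights}),
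$$
\lambda\sigma(4\Lambda t)+\lambda\sigma(x)\leq2L\lambda\varepsilon m+C'\left(\omega(t)+\omega(y)+1\right),
$$
where $L$ depends only on $\sigma$ and $C'$ does not depend on $\mu.$ Taking $\mu=C'$ we arrive at
$$
\|f\circ\phi_m\|_{F,\lambda}\leq Ce^{2L\lambda\varepsilon m}\|f\|_{E,\mu}\qquad\forall m\in\N.
$$
So the sequence of iterates is m-topologizable. If $(3)$ holds we can choose $\varepsilon$ with $2L\lambda\varepsilon<\log|z|,$ and $(2)$ follows.
\end{proof}

\begin{corollary}\label{cor:resolvent}
Let $\psi(x)=x^2+\frac14.$
\begin{enumerate}
\item Let $d,d'>1$ and $|z|>1.$ Then $R_z(\Sigma_d(\R))\subset\Sigma_{d'}(\R)$ if and only if $d'>2d+2.$ The same inequality characterizes the m-topologizability of $(C_{\psi_m})_m$ from $\Sigma_d(\R)$ to $\Sigma_{d'}(\R).$
\item Let $\omega(t)=(\log^+t)^p,$ $p>1.$ Then $C_\psi$ is m-topologizable on $\cS_\omega(\R),$ and its spectrum in this space is the closed unit disc.
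\end{enumerate}
\end{corollary}
\begin{proof}
(1) For $t=m^d,$ inequality (\ref{eq:weights}) gives $(m^{2d+2}\log m)^{1/d'}=O(m),$ which forces $d'>2d+2.$ Conversely, if $d'>2d+2$ then the left hand side of (\ref{eq:weights}) is $o(b)$ as $b=\max(m,t^{1/d})\to\infty.$ So (\ref{eq:weights}) holds for every $\varepsilon.$

(2) We have $\omega(m^2t^2\log t)\leq C\log^pm+C\omega(t),$ so Theorem \ref{th:resolvent} applies with $\sigma=\omega.$ Hence $R_z$ is a continuous inverse of $z-C_\psi$ for $|z|>1.$ For $0<|z|\leq1$ the operator $z-C_\psi$ is not surjective by \cite[Proposition 4.4]{iterates}, as $\omega$ is equivalent to a subadditive weight. Finally, $C_\psi$ is not surjective because its range consists of even functions.
\end{proof}

Albanese and Ariza asked, at the end of \cite[Section 2]{aa}, whether the iterates for this polynomial are m-topologizable from $\cS_\omega(\R)$ to $\cS_\sigma(\R)$ when $\sigma(t)=\omega(t^{1/2}).$ By Corollary \ref{cor:resolvent}, the answer is negative for every Gevrey weight and positive for the powers of the logarithm.

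\end{document}
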